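\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Weighted $\ell_p$-norm Solvers in Slightly Dense Graphs via Star Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

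\begin{abstract}
We give a short proof of the theorem of Adil, Bullins, Kyng and Sachdeva that weighted $(\ell_2^2+\ell_p^p)$ flow and voltage problems can be solved to accuracy $\eps$ in $p(m^{1+o(1)}+n^{4/3+o(1)})\log^2(1/\eps)$ time for $p=\omega(1)$. We use one sparsifier, which replaces expanders by stars and does not depend on the gradient. The part of a flow problem that it misses is unconstrained and can be approximated in closed form. Voltages follow by transposition. On the sparse graph it suffices to solve least squares problems, double the weights of overloaded edges, and average. The only algorithmic black boxes are a Laplacian solver and ordinary expander decomposition. The proof works for every $p\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and signed incidence matrix $B\in\R^{E\times V}$. Many optimization problems on $G$ take one of the forms
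\[
\min_{B^\top f=d}\ \mathrm{cost}(f)
\qquad\text{or}\qquad
\min_{v}\ d^\top v+\mathrm{cost}(Bv).
\]
The first asks for a cheap \emph{flow} with demands $d$, and the second for cheap \emph{voltages}. For quadratic costs, Spielman and Teng~\cite{ST04} solved both in nearly-linear time. Weighted $\ell_p$ costs lead from this case towards maximum flow and shortest paths as $p$ grows.

High-accuracy algorithms for $\ell_p$ costs were given by Bubeck \emph{et al.}~\cite{BCLL18} and by Adil \emph{et al.}~\cite{AKPS19,APS19,AS20}. The latter works use \emph{iterative refinement}, which reaches high accuracy through crude solutions of residual problems, and take about $m^{4/3}$ time. Kyng \emph{et al.}~\cite{KPSW19} obtained almost-linear time for flows when $p$ is large and the $\ell_p$-weights are uniform. For general weights, Adil, Bullins, Kyng and Sachdeva~\cite{ABKS21} sparsified the residual problems and obtained time $p(m^{1+o(1)}+n^{4/3+o(1)})\log^2(1/\eps)$ for $p=\omega(1)$, for both flows and voltages. This paper gives a simpler proof of that result.

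\head{Sparsifying with a gradient.}
The main obstacle is the linear term of a residual flow problem. In~\cite{ABKS21} it is carried into the sparsifier. This takes two specialized theorems from~\cite{KPSW19}: a decomposition into expanders on which the projected gradient is spread evenly, and a sampling procedure that corrects the gradient. It also takes a calculus of additive errors. Voltages are sparsified separately, with spanners and spectral sparsifiers. We use none of these tools.

\head{Later work.}
Ene, Nguyen and Vladu~\cite{ENV25} simplified the solver for the residual problem, but did not address sparsification. Chen \emph{et al.}~\cite{CKL22} solved a wide class of convex flow problems, including weighted $\ell_p$-norm flows, in $m^{1+o(1)}$ time. Their algorithm is faster on sparse graphs, but rests on an interior point method and dynamic graph data structures, as does the recent simplification~\cite{KMPS26}. For linear costs, Wice~\cite{Wic26} obtains nearly-linear time from a congestion approximator and an accelerated, variance-reduced coordinate method. Our proof is independent of these results.

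\section{Our Results}\label{sec:results}

Products, quotients and powers of vectors are entrywise. Graphs may have loops and parallel edges, and the row of $B$ for an edge $(u,v)$ is $\one_u-\one_v$.

\head{Mixed $\ell_2$-$\ell_p$ flows and voltages.}
Given weights $r,s\in\R^E_{\ge0}$, a gradient $g\in\R^E$ and demands $d\in\R^V$, we consider
\begin{align}
\min_{B^\top f=d}\quad & g^\top f+\|r^{1/2}f\|_2^2+\|sf\|_p^p, \label{eq:flow}\\
\min_{v\in\R^V}\quad & d^\top v+\|r^{1/2}(Bv)\|_2^2+\|s(Bv)\|_p^p. \label{eq:volt}
\end{align}
We assume that the problem is feasible and bounded below. Let $\cE$ be its objective, $\cE^\star$ the optimum, and $x^{(0)}$ a feasible starting point. For $0<\eps\le 1/2$, a feasible $x$ is \emph{$\eps$-approximate} if
\[
\cE(x)-\cE^\star\le\eps\,\bigl(\cE(x^{(0)})-\cE^\star\bigr).
\]
As in~\cite{ABKS21}, we count operations on real numbers and assume that the data are quasipolynomially bounded: the entries of $r,s,g,d,x^{(0)}$ have magnitude at most $2^{\polylog m}$, and nonzero weights are at least $2^{-\polylog m}$. The notation $\Ot$ hides powers of $\log(pm)$ and $\log\log(1/\eps)$. Also as in~\cite{ABKS21}, powers of $\log p$ are absorbed into $m^{o(1)}$.

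\begin{theorem}[Flow and Voltage Algorithms]\label{thm:main}
For every $p\ge2$, an $\eps$-approximate solution of Problem~\eqref{eq:flow} or Problem~\eqref{eq:volt} can be computed with high probability in time
\[
\Ot\Bigl(p\,\bigl(m+n^{1+\frac{p-2}{3p-2}}\bigr)\log(1/\eps)\Bigr)
\ \le\ p\bigl(m^{1+o(1)}+n^{4/3+o(1)}\bigr)\log^2(1/\eps).
\]
\end{theorem}

This contains Theorems 2.1 and 2.2 of~\cite{ABKS21}. The hypothesis $p=\omega(1)$ is needed there because sparsification loses a factor $m^{O(1)/(p-1)}$, whose removal is posed as an open problem. Our sparsifier loses only a polylogarithmic factor. Unlike those of~\cite{ABKS21}, it adds new vertices.

\head{Sparsification result.}
We preserve two weighted norms of flows at once. No gradient appears in the statement.

\begin{theorem}[Star Sparsifier]\label{thm:star}
Let $G$ be connected, let $q_1,q_2\in[1,\infty)$, and let $w_1,w_2\in\R^E_{>0}$ satisfy $1/m\le w_1/w_2\le m$. In $\Ot(m)$ time we can compute, with high probability, a connected graph $H$ with $V(H)\supseteq V$ and $O(n\log^3m)$ edges, positive weights $w_1',w_2'$ on $E(H)$, and linear maps $P:\R^E\to\R^{E(H)}$ and $Q:\R^{E(H)}\to\R^E$ with these properties.
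\begin{enumerate}
\item $Pf$ has the same demands as $f$ on $V$, and zero demands elsewhere. If $y$ has zero demands outside $V$, then $Qy$ has the same demands as $y$ on $V$.
\item There is $\lambda=O(\log^7m)$ such that, for $i=1,2$ and all $f,y$,
\[
\|w_i'(Pf)\|_{q_i}\le\lambda\|w_if\|_{q_i},\qquad
\|w_i(Qy)\|_{q_i}\le\lambda\|w_i'y\|_{q_i}.
\]
\item $P$, $Q$ and their transposes can be applied in $\Ot(m)$ time.
\end{enumerate}
\end{theorem}

The construction combines known ideas. Stars stand in for well-connected clusters in oblivious routing and in expander hierarchies~\cite{Rac02,GRST21}. Expanders have linear routings that are good in all $\ell_q$-norms at once~\cite{LN09,KM11,FKPS24}. Contracting edges of very different weight is a standard way to handle a wide range of weights~\cite{BK96,ST11}. We prove the versions we need in Section~\ref{sec:star}.

\head{Handling the gradient.}
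The main simplification comes from the identity
\[
x=QPx+(I-QP)x.
\]
If a circulation $x$ has a large inner product with the gradient, so does one of the two terms. The first term comes from a circulation on $H$. The second is a circulation \emph{for every vector $x$}, so it can be optimized with no conservation constraints, one edge at a time. A similar dichotomy is used for $\ell_1$ lengths in~\cite{CKL22,KMPS26}, where a good cycle either survives in a spanner or is found while building it.

\head{A solver that only doubles weights.}
The solver of~\cite{ABKS21} alternates multiplicative-weights steps with width-reduction steps, following~\cite{CKMST11,AKPS19}. Ours has one kind of step. Its closest relatives are the reweighted least squares methods of Ene and Vladu~\cite{EV19} and of~\cite{ENV25}, from which we take the ideas of charging weight growth to energy growth and of averaging the well-behaved iterates. Because we can afford a polylogarithmic approximation, plain doubling is enough. The iteration count has no factor of $p$, so we need no reduction from $\ell_p$ to $\ell_{\log m}$.

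\section{Main Algorithm}\label{sec:main}

Both problems can be written as
\begin{equation}\label{eq:common}
\min_{x\in x^{(0)}+\cL}\ \cE(x)=g^\top x+\sum_{e}\bigl(r_ex_e^2+|s_ex_e|^p\bigr).
\end{equation}
For flows, $\cL$ is the cycle space $\ker B^\top$. For voltages, $\cL$ is its orthogonal complement, the cut space $\im B$. In that case $x=Bv$, and $g$ is a flow on a spanning forest with $B^\top g=d$, which exists because the objective is bounded below.

We may assume $r+s>0$. Indeed, let $F$ be the set of edges with $r_e=s_e=0$. For voltages, delete $F$ before choosing $g$. For flows, boundedness makes $g$ orthogonal to all circulations in $F$. Subtracting a vector of the cut space therefore makes $g$ vanish on $F$, and only shifts the objective by a constant. We then contract $F$, and restore the demands at the end along a spanning forest of $F$. We may also assume that $G$ is connected, since identifying one vertex from each component changes neither space.

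\begin{definition}[Residual problem]
A \emph{residual problem} is a triple $(a,b,h)$ of vectors in $\R^E$ with $a,b\ge0$ and $a+b>0$. Put
\[
\|x\|_{a,b}=\max\bigl\{\|ax\|_2,\ \|bx\|_p\bigr\}.
\]
A \emph{$\kappa$-solution} is an $x\in\cL$ with $h^\top x=1$ and $\|x\|_{a,b}\le\kappa$. For $\kappa\ge1$, a \emph{$\kappa$-solver} returns a $\kappa$-solution or gives up, and it may give up only if there is no $1$-solution.
\end{definition}

By scaling $a$ and $b$, a $\kappa$-solver finds a $\kappa t$-solution whenever a $t$-solution exists for a known $t$.

Algorithm~\ref{alg:main} is the iterative refinement of~\cite{AKPS19,APS19}, with an estimate $\nu$ of the optimality gap that is halved as in~\cite{AKPS24,ENV25}. Appendix~\ref{app:refine} proves its guarantee from scratch.

\begin{theorem}\label{thm:refine}
Given a $\kappa$-solver, Algorithm~\ref{alg:main} returns an $\eps$-approximate solution of~\eqref{eq:common} after $\Ot(p\kappa^2\log(1/\eps))$ iterations.
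\end{theorem}

\begin{algorithm}[ht]
\caption{Iterative refinement for flows and voltages}\label{alg:main}
\begin{algorithmic}[1]
\State $x\gets x^{(0)}$, \ $\eta\gets1/(16p\kappa^2)$, \ $\nu\gets\nu_0$ \Comment{$\nu_0$ is from Lemma~\ref{lem:init}}
\While{$2\nu>\eps\,(\cE(x^{(0)})-\cE(x))$}
\State $a\gets\bigl(r+\frac p2s^p|x|^{p-2}\bigr)^{1/2}$
\State Call the $\kappa$-solver on $\bigl(a/\nu^{1/2},\ s/(2\nu^{1/p}),\ -\nabla\cE(x)/\nu\bigr)$
\State \textbf{if} it returns $\Delta$ \textbf{then} $x\gets x+\eta\Delta$ \textbf{else} $\nu\gets\nu/2$
\EndWhile
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithms for the Residual Problem}

On the sparsifier we run the following solver, which is analyzed in Appendix~\ref{app:solver}.

\begin{theorem}\label{thm:solver}
For the cycle space or the cut space of a connected graph with $m$ edges, there is an $O(\log^{3/2}m)$-solver that runs in time $\Ot\bigl(m^{1+\frac{p-2}{3p-2}}\bigr)$ and is correct with high probability.
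\end{theorem}

Problems without constraints are handled edge by edge.

\begin{fact}\label{fact:edge}
Let $a,b\ge0$ be scalars, not both zero, and let $\psi(t)=\max\{a^2t^2,|bt|^p\}$. For $h\ne0$ put
\[
y=\sign(h)\min\bigl\{|h|/a^2,\ (|h|/b^p)^{1/(p-1)}\bigr\},
\]
reading division by zero as $+\infty$, and for $h=0$ put $y=0$. Then $\psi(y)=hy$, and $ht\le hy+\psi(t)$ for all $t$.
\end{fact}

\begin{proof}
Assume $h\neq0$. The ratio $\psi(t)/|t|$ increases with $|t|$ and equals $|h|$ at $t=y$. So $ht\le hy$ if $|t|\le|y|$, and $ht\le\psi(t)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:refine}, it suffices to give a $\polylog(m)$-solver with running time $\Ot(m+n^{1+\frac{p-2}{3p-2}})$. A claimed solution can be checked in linear time, so $\Ot(1)$ repetitions make a randomized solver correct in all iterations with high probability.

Suppose $(a,b,h)$ has a $1$-solution $x^\star$. Replacing $(a,b)$ by $(\max\{a,b/m\},\max\{a,b\})$ multiplies $\|x\|_{a,b}$ by a factor between $1$ and $2$, since $\|z\|_p\le\|z\|_2\le m\|z\|_p$. At the cost of a factor $2$ in the approximation, we may thus assume $a\le b\le ma$.

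\head{$\ell_p$ Flows.}
Apply Theorem~\ref{thm:star} with $(w_1,q_1)=(a,2)$ and $(w_2,q_2)=(b,p)$, and call the new weights $a',b'$. The maps $P$ and $Q$ send circulations to circulations, and have norm at most $\lambda$ with respect to $\|\cdot\|_{a,b}$ and $\|\cdot\|_{a',b'}$. The map $C=I-QP$ sends every vector to a circulation and has norm at most $1+\lambda^2$. Since
\[
1=h^\top QPx^\star+h^\top Cx^\star,
\]
one of the following cases holds. We run the procedures for both.

\emph{Case 1: $h^\top QPx^\star\ge1/2$.} A multiple of $Px^\star$ is a $2\lambda$-solution of $(a',b',Q^\top h)$ on $H$. Theorem~\ref{thm:solver} finds an $O(\lambda\log^{3/2}m)$-solution $y$ of that problem. Then $Qy$ is an $O(\lambda^2\log^{3/2}m)$-solution on $G$.

\emph{Case 2: $h^\top Cx^\star\ge1/2$.} Put $h'=8C^\top h$. Apply Fact~\ref{fact:edge} to each $(a_e,b_e,h'_e)$ to get $\psi_e$ and $y_e$, and let $\sigma=h'^\top y=\sum_e\psi_e(y_e)$. Then
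\[
4\le h'^\top x^\star\le\sigma+\sum_e\psi_e(x_e^\star)\le\sigma+2.
\]
Hence $\sigma\ge2$, and $\|y\|_{a,b}\le\max\{\sigma^{1/2},\sigma^{1/p}\}\le\sigma$. So $8Cy/\sigma$ is an $8(1+\lambda^2)$-solution.

\head{$\ell_p$ Voltages.}
Apply Theorem~\ref{thm:star} to the dual norms, that is, with $(w_1,q_1)=(1/a,2)$ and $(w_2,q_2)=(1/b,\frac p{p-1})$. Put $a'=1/w_1'$ and $b'=1/w_2'$. By duality for each of the two norms, $Q^\top$ and $P^\top$ have norm at most $\lambda$ with respect to $\|\cdot\|_{a,b}$ and $\|\cdot\|_{a',b'}$. Since $P$ and $Q$ map cycle space into cycle space, their transposes map cut space into cut space. Since the image of $I-QP$ is orthogonal to $x^\star$, we have $P^\top Q^\top x^\star=x^\star$.

Thus $Q^\top x^\star$ is a $\lambda$-solution of $(a',b',Ph)$ on $H$. Theorem~\ref{thm:solver} finds an $O(\lambda\log^{3/2}m)$-solution $y$ of that problem, and $P^\top y$ is an $O(\lambda^2\log^{3/2}m)$-solution on $G$.

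\medskip
In both settings we spend $\Ot(m)$ time, plus one call to Theorem~\ref{thm:solver} on $\Ot(n)$ edges.
\end{proof}

\section{Construction of Star Sparsifiers}\label{sec:star}

This section proves Theorem~\ref{thm:star}. An unweighted loopless graph is a \emph{$\phi$-expander} if every vertex set $S$ has at least $\phi\min\{\mathrm{vol}(S),\mathrm{vol}(V\setminus S)\}$ edges leaving it, where $\mathrm{vol}$ is the sum of degrees. We use the decomposition of Saranurak and Wang.\footnote{Parallel edges are covered by the weighted version in the same paper. For a graph with far fewer than $m$ edges, the stated probability follows by decomposing many disjoint copies and keeping the best.}

\begin{theorem}[{\cite[Theorem 1.2]{SW19}}]\label{thm:sw}
There is $\phi=\Omega(\log^{-3}m)$ such that, given an unweighted loopless graph with at most $m$ edges, we can partition its vertices in $\Ot(m)$ time so that, with probability $1-1/\poly(m)$, every part induces a connected $\phi$-expander (possibly a single vertex) and at most half of the edges join different parts.
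\end{theorem}

The next lemma compares an expander with a star on the same vertices. One should read $y_v$ as the flow from $v$ to the center.

\begin{lemma}\label{lem:expander}
Let $X$ be a connected $\phi$-expander with between $1$ and $m$ edges, incidence matrix $B_X$, and diagonal degree matrix $D$. There is a linear map $Q_X$ such that $B_X^\top Q_Xy=y$ for $y\perp\one$, and for all $q\ge1$ and all $f,y$,
\[
\|D^{1/q-1}B_X^\top f\|_q\le2\|f\|_q,\qquad
\|Q_Xy\|_q\le O(\phi^{-2}\log m)\,\|D^{1/q-1}y\|_q.
\]
Both $Q_X$ and $Q_X^\top$ can be applied in $O(|E(X)|\phi^{-2}\log m)$ time.
\end{lemma}

\begin{proof}
Write $|z|_q=\|D^{1/q}z\|_q$, and let $W=I-\frac12D^{-1}B_X^\top B_X$ be the lazy random walk. Its stationary measure is proportional to the degrees. Jensen's inequality gives
\[
|D^{-1}B_X^\top f|_q^q\le2\|f\|_q^q,\qquad
\|\tfrac12B_Xz\|_q\le|z|_q,\qquad
|Wz|_q\le|z|_q.
\]
The first of these proves the bound on $B_X^\top$.

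Given $y$, let $z$ be $D^{-1}y$ minus its degree-weighted mean. Then $|z|_q\le2\|D^{1/q-1}y\|_q$, and $Dz=y$ if $y\perp\one$. We route $Dz$ by running the walk for $\tau=\lceil4\phi^{-2}\ln(2m^2)\rceil$ steps and sending what is left along a fixed spanning tree of $X$:
\[
Q_Xy=\sum_{t=0}^{\tau-1}\tfrac12B_XW^tz+\bigl(\text{the tree flow with demands }DW^\tau z\bigr).
\]
The $t$-th summand has demands $D(W^t-W^{t+1})z$, so $B_X^\top Q_Xy=Dz$. Each summand has $\ell_q$-norm at most $|z|_q$.

By Cheeger's inequality~\cite{Chu97}, $W$ multiplies the norm $|\cdot|_2$ of a vector of weighted mean zero by at most $1-\phi^2/4$. The tree flow carries at most $|W^\tau z|_1$ on each edge, so its $\ell_q$-norm is at most
\[
m|W^\tau z|_1\le m\sqrt{2m}\,e^{-\tau\phi^2/4}|z|_2\le2m^2e^{-\tau\phi^2/4}\|z\|_\infty\le|z|_q.
\]
Hence $\|Q_Xy\|_q\le(\tau+1)|z|_q$. Tree routing is computed by subtree sums, and its transpose by sums along paths from the root. This gives the running time.
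\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
By sorting and rounding down by factors of at most $2$, we may assume that distinct entries of each $w_i$ differ by a factor of at least $2$. Now $1/(2m)\le w_1/w_2\le2m$. Let $T$ be a minimum spanning tree for $w_1$. Group the edges outside $T$ into \emph{classes} according to the pair $(w_{1,e},w_{2,e})$. Each value of $w_1$ occurs in $O(\log m)$ classes.

\head{Step 1: moving the classes onto few vertices.}
For each value $w$ of $w_1$, let $T_w$ be the spanning forest formed by the tree edges of $w_1$-weight at most $w/(4m^3)$. Choose a representative in each of its components. Replace each edge $e=(u,v)\notin T$ with $w_{1,e}=w$ by $(u',v')$, where $u',v'$ represent $u,v$ in $T_w$. This takes one union--find sweep. It yields a graph $G'$, with incidence matrix $B'$, whose edges have the same names and weights as those of $G$.

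Let $N$ be the matrix whose column $e\notin T$ is the unit tree flow from $u'$ to $u$ plus the unit tree flow from $v$ to $v'$, and whose other columns are zero. Then $N^2=0$, so
\begin{equation}\label{eq:slide}
B'^\top=B^\top(I+N),\qquad B^\top=B'^\top(I-N).
\end{equation}
The entries of $N$ lie in $\{0,\pm1\}$, and $N_{e'e}\ne0$ implies $w_{i,e'}\le w_{i,e}/m$ for both $i$. Therefore $\|w_i(Nf)\|_\infty\le\|w_if\|_1/m$, which gives $\|w_i(Nf)\|_{q_i}\le\|w_if\|_{q_i}$. So $I\pm N$ have norm at most $2$ in both weighted norms. Since $Nf$ is the tree flow with demands $(B'-B)^\top f$, we can apply $N$ and $N^\top$ in linear time.

Consider a class of $w_1$-weight $w$, and an edge in it with $u'\ne v'$. As $T$ is minimum, the tree path from $u$ to $v$ uses only edges of $w_1$-weight at most $w$. So the components of $u$ and $v$ in $T_w$ are each incident to a tree edge with $w_1$-weight in $(w/(4m^3),w]$. The non-loop edges of the class in $G'$ thus touch at most twice as many vertices as there are such tree edges. A given tree edge is counted for $O(\log^2m)$ classes. Hence the disjoint union of the classes, without loops or isolated vertices, has $O(n\log^2m)$ vertices.

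\head{Step 2: replacing expanders by stars.}
Apply Theorem~\ref{thm:sw} to this disjoint union, remove the edges inside the parts, and repeat. After $O(\log m)$ rounds its edges are partitioned into $\phi$-expanders $X$, each within one class, with $\sum_X|V(X)|=O(n\log^3m)$.

The graph $H$ consists of $T$, with its weights, and one star for each $X$. The star has a new center and an edge from each $v\in V(X)$ to the center. If the edges of $X$ have weights $\omega_1,\omega_2$, this edge gets the weights $\omega_i\deg_X(v)^{1/q_i-1}$.

Define maps $P'$ from $G'$ to $H$ and $Q'$ from $H$ to $G'$ block by block. On $T$ both are the identity. Between $X$ and its star they are $B_X^\top$ and $Q_X$. Loops are ignored by $P'$ and get zero flow from $Q'$. A flow $y$ on a star has zero demand at the center exactly when $y\perp\one$. So Lemma~\ref{lem:expander} shows that $P'$ and $Q'$ have properties (1)--(3) for $G'$, with $\lambda=O(\phi^{-2}\log m)$. By~\eqref{eq:slide}, the maps $P=P'(I-N)$ and $Q=(I+N)Q'$ have these properties for $G$.
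\end{proof}

\section{Extensions and Open Problems}

\subsubsection*{Multiplicative error}
For voltages started at $v=0$, the initial gap is $|\cE^\star|$, so the error in Theorem~\ref{thm:main} is already multiplicative. For the flow objective $\|sf\|_p^p$ with $s>0$, the homotopy of~\cite{AS20,ABKS21} gives a $(1+\eps)$-approximation in the same time bound. If $q\le q'\le2q$, H\"older's inequality shows that a $2$-approximate minimizer of $\|sf\|_q^q$ is a $4m$-approximate minimizer of $\|sf\|_{q'}^{q'}$. We can therefore start from an electrical flow and raise the exponent from $2$ to $p$ in $O(\log p)$ runs, each with accuracy $\eps/(4m)$.

\subsubsection*{Open questions}
The term $n^{4/3}$ comes only from Theorem~\ref{thm:solver}. Can it be removed by an argument as elementary as this one? Also, Theorem~\ref{thm:star} allows exponents below $2$, so it may be useful for the mixed problems with $p<2$ raised in~\cite{ABKS21}.

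\appendix

\section{Weight-Doubling Solver for $\ell_2^2+\ell_p^p$ Problems}\label{app:solver}

Fix a residual problem $(a,b,h)$ that has a $1$-solution. On other inputs the solver performs the same steps, and gives up if a step is undefined or the output fails the check. Let $\mathcal A=\{x\in\cL:h^\top x=1\}$ and $\theta=1-2/p$. For weights $\mu\in\R^E_{>0}$ define
\[
\|x\|_\mu^2=\|ax\|_2^2+\sum_e\mu_e^\theta(b_ex_e)^2,\qquad
\Psi(\mu)=\min_{x\in\mathcal A}\|x\|_\mu^2.
\]
Applying H\"older's inequality to the $1$-solution gives
\begin{equation}\label{eq:holder}
\Psi(\mu)\le1+\|\mu\|_1^\theta.
\end{equation}

\begin{algorithm}[ht]
\caption{Weight doubling}\label{alg:double}
\begin{algorithmic}[1]
\State $\mu_e\gets1/m$ for all $e$, \ $k\gets\lceil m^{(p-2)/(3p-2)}\rceil$
\For{$t=1,\dots,2k$}
\State Find $x_t\in\mathcal A$ with $\|x_t\|_\mu^2\le(1+1/k)\Psi(\mu)$ \Comment{Lemma~\ref{lem:ls}}
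\State $F_t\gets\{e:|b_ex_{t,e}|>4\mu_e^{1/p}\}$, \ $Z_t\gets\sum_{e\in F_t}\mu_e^\theta(b_ex_{t,e})^2$
\State Double $\mu_e$ for all $e\in F_t$
\EndFor
\State \Return the average of $x_t$ over the $k$ rounds with the smallest $Z_t$
\end{algorithmic}
\end{algorithm}

We use the energy-increase estimate that goes back to~\cite{CKMST11}.

\begin{lemma}\label{lem:energy}
Let $\hat x$ attain $\Psi(\mu)$, and let $\mu'$ be $\mu$ doubled on a set $F$. Then
\[
\Psi(\mu')\ge\Psi(\mu)+\frac\theta2\sum_{e\in F}\mu_e^\theta(b_e\hat x_e)^2.
\]
\end{lemma}

\begin{proof}
Let $x\in\mathcal A$. Apply $\rho x_e^2\ge2x_e\hat x_e-\hat x_e^2/\rho$ to each term of $\|x\|_{\mu'}^2$, with $\rho=2^\theta$ for the terms that changed and $\rho=1$ for the others. This gives
\[
\|x\|_{\mu'}^2\ge2\langle x,\hat x\rangle_\mu-\|\hat x\|_\mu^2+(1-2^{-\theta})\sum_{e\in F}\mu_e^\theta(b_e\hat x_e)^2.
\]
By optimality, $\langle x,\hat x\rangle_\mu=\|\hat x\|_\mu^2=\Psi(\mu)$. Finally, $1-2^{-\theta}\ge\theta/2$ on $[0,1]$.
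\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
Each round of Algorithm~\ref{alg:double} takes $\Ot(m)$ time. If $m^\theta\le2$, we simply return $x_1$. Indeed, \eqref{eq:holder} gives $\|x_1\|_\mu^2\le4$, so $\|ax_1\|_2\le2$ and $\|bx_1\|_p\le\|bx_1\|_2\le\sqrt8$. Otherwise $1/\theta<\log_2m$, and we run the whole algorithm.

\head{The total overload is small.}
Let $Z=\sum_tZ_t$, let $\bar\mu$ be the final weights, and put $\bar\Psi=\Psi(\bar\mu)$. An edge of $F_t$ contributes at least $16\mu_e$ to $Z_t$, and its weight grows by $\mu_e$. With~\eqref{eq:holder} and Bernoulli's inequality, this gives
\[
\|\bar\mu\|_1\le1+Z/16,\qquad\bar\Psi\le2+\theta Z/16.
\]
In round $t$, Pythagoras' theorem gives $\|x_t-\hat x\|_\mu^2\le\Psi(\mu)/k\le\bar\Psi/k$. Since $\hat x_e^2\ge x_{t,e}^2/2-(x_{t,e}-\hat x_e)^2$, Lemma~\ref{lem:energy} shows that $\Psi$ grows by at least $\frac\theta2(Z_t/2-\bar\Psi/k)$. Summing over the $2k$ rounds yields $\theta Z/4\le2\bar\Psi\le4+\theta Z/8$. Therefore
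\[
Z\le32/\theta,\qquad\bar\Psi\le4,\qquad\|\bar\mu\|_1\le3/\theta.
\]

\head{Averaging.}
Every iterate has $\|ax_t\|_2^2\le2\bar\Psi\le8$, so the average does too. Let $z_t$ be the restriction of $bx_t$ to $F_t$. The rest of $bx_t$ has $\ell_p$-norm at most $4\|\bar\mu\|_1^{1/p}=O(\sqrt{\log m})$. It remains to bound the average of the $z_t$ over the set $I$ of selected rounds.

For $t\in I$ we have $Z_t\le Z/k$. Since $\mu\ge1/m$, it follows that $\|z_t\|_p^2\le\|z_t\|_2^2\le m^\theta Z/k$. Each weight is doubled at most $L=\log_2(3m/\theta)$ times, so each edge lies in the support of at most $L$ of the $z_t$. Hence
\[
\Bigl\|\frac1k\sum_{t\in I}z_t\Bigr\|_p
\le\frac Lk\Bigl(\sum_{t\in I}\|z_t\|_p^p\Bigr)^{1/p}
\le L\sqrt Z\;m^{\frac{p-2}{2p}}\,k^{-\frac{3p-2}{2p}}
\le L\sqrt Z=O(\log^{3/2}m).\qedhere
\]
\end{proof}

\subsection{The Least Squares Step}

For $c\in\R^E_{>0}$, write $\|x\|_{(c)}^2=\sum_ec_ex_e^2$. We use~\cite[Theorem 3.2]{KOSZ13} together with Markov's inequality. Given $\chi\perp\one$ and $\delta=1/\poly(m)$, it computes either of the following in $\Ot(m)$ time with high probability, for arbitrary positive weights:
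\begin{itemize}
\item voltages $\tilde v$ with $\|B(\tilde v-v)\|_{(c)}\le\delta\|Bv\|_{(c)}$, where $B^\top\diag(c)Bv=\chi$;
\item a flow $\tilde f$ with demands exactly $\chi$ and $\|\tilde f-f\|_{(c)}\le\delta\|f\|_{(c)}$, where $f$ is the flow of least norm with these demands.
\end{itemize}

\begin{lemma}\label{lem:ls}
If $\mathcal A\neq\emptyset$, then $\|x\|_{(c)}^2$ can be minimized over $\mathcal A$ within a factor $1+1/\poly(m)$, with high probability, in $\Ot(m)$ time.
\end{lemma}

\begin{proof}
Norms, projections and angles refer to $\|\cdot\|_{(c)}$. Let $\pi$ be the projection of $h/c$ onto $\cL$. Then $h^\top x=\langle\pi,x\rangle$ on $\cL$, and the minimum is $\|\pi\|^{-2}$. Suppose $\tilde\pi\in\cL$ and $\|\tilde\pi-\pi\|\le\delta\|\pi\|$. The angle between $\tilde\pi$ and $\pi$ has sine at most $\delta$, so $\tilde\pi/(h^\top\tilde\pi)$ is optimal within a factor $1/(1-\delta^2)$.

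For voltages, the solver with $\chi=B^\top h$ gives such a $\tilde\pi=B\tilde v$. For flows, first subtract a vector of the cut space from $h$ so that $h$ vanishes on a minimum spanning tree for $c$. This changes neither $\mathcal A$ nor $\pi$. Testing $h$ against the fundamental cycle of a non-tree edge $e$ gives $|h_e|\le\sqrt{mc_e}\,\|\pi\|$, so $\|h/c\|\le m\|\pi\|$. The flow of least norm with the demands of $h/c$ is $f=h/c-\pi$. Compute $\tilde f$ with accuracy $\delta/m$, and take $\tilde\pi=h/c-\tilde f$.
\end{proof}

\section{Iterative Refinement}\label{app:refine}

Fix a feasible point $x$ of~\eqref{eq:common}. Put $\gamma=-\nabla\cE(x)$ and $a^2=r+\frac p2s^p|x|^{p-2}$. The error of the linear approximation at $x$ is a sum of convex functions of single edges:
\[
\cD(\Delta)=\cE(x+\Delta)-\cE(x)+\gamma^\top\Delta=\sum_e\cD_e(\Delta_e).
\]
We write $\Gamma=\cE(x)-\cE^\star$ for the gap at $x$, and $\Gamma_0$ for the gap at $x^{(0)}$. The following bounds are a variant of those in~\cite{APS19}.

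\begin{lemma}\label{lem:taylor}
For every edge $e$ and every real $t$,
\[
\psi_e(t):=\max\{a_e^2t^2,\ |s_et/2|^p\}\ \le\ \cD_e(t)\ \le\ 3pa_e^2t^2+|ps_et|^p.
\]
\end{lemma}

\begin{proof}
With $u=x_e$ we have $\cD_e(t)=r_et^2+s_e^p\beta$, where $\beta=|u+t|^p-|u|^p-p|u|^{p-2}ut$. The tangent to $z\mapsto z^{p/2}$ at $u^2$, evaluated at $(u+t)^2$, gives $\beta\ge\frac p2|u|^{p-2}t^2$. Clarkson's inequality and the tangent to $|\cdot|^p$ at $u$ give
\[
\tfrac12\bigl(|u|^p+|u+t|^p\bigr)\ge|u+t/2|^p+|t/2|^p\ge|u|^p+\tfrac p2|u|^{p-2}ut+|t/2|^p,
\]
so $\beta\ge2|t/2|^p$. For the upper bound, Taylor's theorem gives $\beta\le\frac{p^2}2t^2(|u|+|t|)^{p-2}$. Now use $|u|+|t|\le\max\{\frac p{p-1}|u|,\ p|t|\}$ and $(\frac p{p-1})^{p-2}<3$.
\end{proof}

Algorithm~\ref{alg:main} starts from a very rough estimate of $\Gamma_0$. This is our only use of the quasipolynomial bounds, and we prove it last.

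\begin{lemma}\label{lem:init}
In $\Ot(m)$ time we can compute $\nu_0$ with $\Gamma_0\le\nu_0\le2^{\Ot(p)}\Gamma_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
If $\Gamma_0=0$, the algorithm stops at once, so assume $\Gamma_0>0$.

\head{The solver gives up only if $\nu>\Gamma$.}
Let $x+\Delta^\star$ be optimal, so that $\gamma^\top\Delta^\star=\Gamma+\cD(\Delta^\star)$. If $\nu\le\Gamma$, then $\alpha=\nu/(\gamma^\top\Delta^\star)\le1$. By convexity, $\cD(\alpha\Delta^\star)\le\alpha\cD(\Delta^\star)\le\nu$. By Lemma~\ref{lem:taylor}, $\alpha\Delta^\star$ is a $1$-solution.

\head{Every step decreases $\cE$ by at least $\eta\nu/4$.}
A $\kappa$-solution $\Delta$ satisfies $\gamma^\top\Delta=\nu$, $\|a\Delta\|_2^2\le\kappa^2\nu$ and $\|s\Delta\|_p^p\le(2\kappa)^p\nu$. With $\eta=1/(16p\kappa^2)$, Lemma~\ref{lem:taylor} gives
\[
\cD(\eta\Delta)\le3p\eta^2\kappa^2\nu+(8\kappa)^{-p}\nu
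\le\Bigl(\frac3{16}+\frac{16p}{8^p}\Bigr)\eta\nu\le\frac34\eta\nu.
\]
The decrease is $\eta\nu-\cD(\eta\Delta)$.

\head{Counting iterations.}
By the first claim, $\Gamma\le2\nu$ holds throughout. So the stopping rule ensures $\Gamma\le\eps\Gamma_0$. The rule is met once $\nu\le\eps\Gamma_0/4$, because then $\Gamma_0-\Gamma\ge\Gamma_0/2$. Hence $\nu$ is halved $\Ot(p)+O(\log(1/\eps))$ times. By the second claim, at most $\frac4\eta\min\{2,\Gamma_0/\nu\}$ steps are taken at each value of $\nu$. The values $\nu\ge\Gamma_0$ contribute a geometric series, and there are $O(\log(1/\eps))$ smaller values. The number of steps is therefore $O(p\kappa^2\log(1/\eps))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $x=x^{(0)}$. For flows, let $F$ be the complement of a minimum spanning tree for $a$, and let $z^e$ be the fundamental cycle of $e\in F$. For voltages, let $F$ be a maximum spanning tree for $a$, and let $z^e$ be the fundamental cut of $e\in F$. Orient $z^e\in\{0,\pm1\}^E$ so that $z^e_e=1$. In both cases, every $\Delta\in\cL$ equals $\sum_{e\in F}\Delta_ez^e$, and $a\le a_e$ on the support of $z^e$.

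Compute all $h_e=\gamma^\top z^e$ by a tree traversal. Let $y_e$ be given by Fact~\ref{fact:edge} for $\psi_e$ and $h_e$, and put $\nu_0=\sum_{e\in F}h_ey_e$. For every $\Delta\in\cL$,
\[
\cE(x)-\cE(x+\Delta)\le\sum_{e\in F}\bigl(h_e\Delta_e-\psi_e(\Delta_e)\bigr)\le\nu_0.
\]
Thus $\Gamma_0\le\nu_0$.

Conversely, on each edge $r_e$ or $s_e$ is at least $2^{-\polylog m}$. So $|t|^p\le2^{\Ot(p)}\psi_e(t)$ for $|t|\le1$. Also $|h_e|\le2^{\Ot(p)}$. By Lemma~\ref{lem:taylor}, there is $1\le K\le2^{\Ot(p)}$ such that every $e\in F$ satisfies $|y_e|\le K$ and
\[
\cD(tz^e)\le m\bigl(3pa_e^2t^2+(p\|s\|_\infty)^p|t|^p\bigr)\le K\psi_e(t)\qquad\text{for }|t|\le1.
\]
Take $t=y_e/(2K)$. Then $\psi_e(t)\le h_ey_e/(4K^2)$, so the step $tz^e$ decreases $\cE$ by at least $h_ey_e/(4K)$. This decrease is at most $\Gamma_0$. Summing over $e\in F$ gives $\nu_0\le4mK\Gamma_0$.
\end{proof}

\end{document}
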